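\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Lg{LG(2,4)}
\newcommand\g{\mathfrak{g}}
\newcommand\E{\mathsf{E}}
\newcommand\Ex{\mathcal{E}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\arraystretch{1.25}

\title{Surfaces of revolution in the Lagrangian--Grassmannian\\ and integrable Weingarten equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation between the principal curvatures of a surface in a three-dimensional space form is a second order PDE whose fibres are surfaces of revolution in the Lagrangian--Grassmannian $\Lg$. We classify all analytic relations that admit a higher symmetry or a higher conservation law, with no restriction on its order or form. There are exactly two families. The first transforms to the sinh-Gordon equation or a degeneration of it, and in Euclidean space it is the family of Baran and Marvan. The second consists of the relations $16m(k_1-k_2)^3=27k_2(k_1k_2+m)^2$ and their parallels. It transforms to the Tzitz\'eica equation, and appears to be new even in Euclidean space. In both families the fibre is generated by an elastic curve, and up to conformal equivalence every elastic curve occurs.
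\end{abstract}

\tableofcontents

\section{Introduction}

This article pursues two aims: (i) to decide which Weingarten relations are integrable, and (ii) to express the answer through the conformal geometry of surfaces in $\Lg$. We begin by explaining how the two are related.

Each fibre of $J^2\to J^1$, for a function of two variables, is a copy of $\Lg$. A second order PDE cuts out a surface in each fibre. The \cite{The} determined the conformal invariants of hyperbolic surfaces in $\Lg$ and showed that they are contact invariants of the PDE. At second order they recover the division into Monge--Amp\`ere, Goursat and generic types \cite{GK}. At higher orders they include a \emph{conformal torsion} $\tau$. That paper leaves open how such invariants bear on methods of solution. The question matters most for equations of generic type, which are fully nonlinear. For semilinear equations the model answer is the theorem of Zhiber \& Shabat \cite{ZS}: the nonlinear equations $\Omega_{uv}=f(\Omega)$ with higher symmetries are those of Liouville, sinh-Gordon and Tzitz\'eica.

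The classical examples of generic type come from surface theory. Fix a space form of curvature $c$. A \emph{Weingarten equation} requires the principal curvatures $(k_1,k_2)$ of a surface to lie on a given curve, the \emph{curvature diagram}. The equation is of Monge--Amp\`ere type only for the \emph{linear} relations, i.e.\ the affine relations between $k_1+k_2$ and $k_1k_2$. These have long been known to be integrable. We ask: \emph{which other Weingarten equations are integrable?}

This problem was studied for $\R^3$ by Wu \cite{Wu} and Finkel \cite{Finkel}. Baran \& Marvan showed that the surfaces of constant astigmatism are integrable \cite{BM1}. They then found a three-parameter family of relations by searching for $\mathfrak{sl}(2)$-valued zero curvature representations that extend the Gauss--Weingarten system \cite{BM2}. To our knowledge theirs is the most complete result so far. A search of that kind cannot detect a linear problem of a different type. We work instead with symmetries and conservation laws, which need no ansatz, and we treat all space forms at once.

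Our main result, Theorem \ref{thm:main}, says that the following are equivalent for an analytic Weingarten equation:
\begin{enumerate}
\item it has a generalized symmetry of order at least three;
\item it has a conservation law of order at least four;
\item it has conservation laws of arbitrarily high order;
\item it appears in Table \ref{table:list}, up to passing to parallel surfaces and interchanging $k_1,k_2$.
\end{enumerate}

\begin{table}[h]
\[
\begin{array}{|c|c|c|}\hline
\mbox{Family} & \mbox{Relation} & \mbox{Transforms to}\\ \hline\hline
\mbox{standard} & \Delta^2\,\dfrac{dy}{dk_2}-2\Delta\,y(1+y)=4\beta\,(k_1k_2+c)\,y^{3/2}
 & \Omega_{uv}=m_+e^{\Omega}-m_-e^{-\Omega}\\[2mm] \hline
\mbox{exceptional} & 16m(k_1-k_2)^3=27k_2(k_1k_2+m)^2 & \Omega_{uv}=e^{\Omega}-Me^{-2\Omega}\\ \hline
\end{array}
\]
\caption{Integrable Weingarten relations. Here $\Delta=k_1-k_2$ and $y=dk_1/dk_2$, while $\beta$ and $m\neq0$ are arbitrary constants.}
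\label{table:list}
\end{table}

For $\beta=0$ the standard relations are the linear ones. For $c=0$, eliminating $\beta$ gives the third order ODE of \cite{BM2}. The exceptional relation is standard only if $m=c$, so \emph{the known list of integrable Weingarten surfaces in $\R^3$ is incomplete}. In $\R^3$ exactly one class must be added, up to complex scalings and parallel transformations. In both families the transformation is explicit and can be inverted by solving ODE. The fibres of all these equations are generated by elastic curves in the de Sitter plane, and this is a simple condition on $\tau$ (Corollary \ref{cor:elastic}).

The paper is organized as follows. Section \ref{sec:W} reduces a Weingarten equation to structure equations involving two functions $\kappa,T$ of one variable. Section \ref{sec:rel} proves necessity. It starts from the well-known fact that the leading coefficient of a higher symmetry or conservation law is a relative invariant along characteristics \cite{AK,ZhS}. The work lies in determining all such invariants, of every order and with arbitrary dependence on position and frame. Sections \ref{sec:standard} and \ref{sec:exc} integrate the two families, and Section \ref{sec:main} assembles the classification. The conformal invariants of the fibre are computed in Appendix \ref{app:fibre}.

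\section{The geometry of Weingarten equations}
\label{sec:W}

All considerations are local, all functions are analytic, and we work near generic points. We complexify throughout, so that hyperbolic and elliptic relations are treated together. A real relation has real symmetries or conservation laws iff its complexification has complex ones, as one sees by taking real and imaginary parts. The constants and parallel transformations in Table \ref{table:list} are accordingly complex.

\subsection{Curvature diagrams}

A \emph{curvature diagram} is a connected analytic curve $\phi\mapsto(k_1,k_2)$ with $\Delta=k_1-k_2\neq0$ and $k_1'k_2'\neq0$. This excludes only umbilic surfaces and the parabolic equations $k_i=\mathrm{const}$. Let $\phi$ be arc length for the de Sitter metric $dk_1\,dk_2/\Delta^2$, and define $a,\kappa,T$ by
\begin{equation}
k_1'=a^2\Delta,\qquad k_2'=a^{-2}\Delta,\qquad
\kappa=\frac{a'}{a}-\frac{a^2+a^{-2}}{2},\qquad T=\frac{k_1k_2+c}{\Delta}.
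\label{kT}
\end{equation}
Up to sign, $2\kappa$ is the geodesic curvature of the diagram. Put $y_1=1/(a\sqrt\Delta)$, $y_2=a/\sqrt\Delta$ and $\psi_i=y_i\,(k_i,1)\in\C^2$. Then $k_i'=y_i^{-2}$, and
\begin{equation}
\det(\psi_1,\psi_2)=1,\qquad \psi_1'=-\kappa\psi_1-\psi_2,\qquad \psi_2'=\psi_1+\kappa\psi_2 .
\label{Frenet}
\end{equation}
The group $SL(2,\C)$ acts linearly on the $\psi_i$, hence by simultaneous M\"obius transformations on $k_1,k_2$. It preserves $\phi$ and $\kappa$. By \eqref{Frenet}, the function $\kappa(\phi)$ determines the diagram up to this action.

The space form enters through the bilinear form $\ip{(x,y)}{(\tilde x,\tilde y)}=x\tilde x+c\,y\tilde y$. The subgroup of $SL(2,\C)$ preserving it acts by the \emph{parallel transformations}, which replace a surface by an equidistant one. For $c=0$ these are $k\mapsto k/(1-\delta k)$. We have $T=\ip{\psi_1}{\psi_2}$. With $U=\ip{\psi_1}{\psi_1}$ and $W=\ip{\psi_2}{\psi_2}$, \eqref{Frenet} gives
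\begin{equation}
T'=U-W,\qquad U'=-2\kappa U-2T,\qquad W'=2\kappa W+2T.
\label{TUW}
\end{equation}
In terms of $N=-(U+W)$,
\begin{equation}
T''=2\kappa N-4T,\qquad N'=2\kappa T'.
\label{TN}
\end{equation}

These identities hold for any constant symmetric bilinear form in place of $\ip\cdot\cdot$. If $T\equiv0$ for a nonzero form, then $U=W\neq0$ and \eqref{TUW} forces $\kappa\equiv0$. Conversely, if $\kappa\equiv0$, then $1/\Delta$, $(k_1+k_2)/\Delta$ and $k_1k_2/\Delta$ all solve $T''=-4T$, so they are linearly dependent. Thus $\kappa\equiv0$ iff the relation is linear.

\begin{defn}
A diagram is \emph{standard} if $\kappa=\beta T$ for a constant $\beta$. It is \emph{elastic} if $\kappa''=2\kappa^3+\mu\kappa$ for a constant $\mu$.
\end{defn}

Since $dk_1/dk_2=a^4$, the equation $\kappa=\beta T$ is the first row of Table \ref{table:list}. By the preceding paragraph,
\begin{equation}
\mbox{if the diagram is not standard, then $\kappa\not\equiv0$ and $h:=T/\kappa$ is not constant.}
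\label{nonstandard}
\end{equation}

\subsection{The fibre in $\Lg$}

The shape operators $\mathsf S$ at a given contact element form an affine chart of $\Lg$, with conformal structure $[\det d\mathsf S]$. The fibre of the equation is the surface of revolution
\begin{equation}
\mathsf S(\phi,\theta)=R_\theta\,\mathrm{diag}(k_1,k_2)\,R_\theta^{-1},\qquad \det d\mathsf S=\Delta^2(d\phi^2-d\theta^2),
\label{fibre}
\end{equation}
where $R_\theta$ is rotation by $\theta$. The action of $SL(2)$ on diagrams is induced by conformal transformations of $\Lg$. For a real hyperbolic relation, Appendix \ref{app:fibre} shows that the Monge--Amp\`ere invariants and the conformal torsion of \cite{The} are
\begin{equation}
I_1=I_2=8\Delta^3\kappa,\qquad \tau=2-\frac{\kappa''+4\kappa}{\kappa^3}.
\label{torsion}
\end{equation}
So wherever $\kappa\neq0$ the equation is of generic type, and 2-elliptic in the terminology of \cite{The}.

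\subsection{Structure equations}

Let $G$ be the orthonormal frame bundle of the space form, with
$d\omega_i=\omega_{ij}\wedge\omega_j$ and $d\omega_{ij}=\omega_{ik}\wedge\omega_{kj}-c\,\omega_i\wedge\omega_j$.
Principal frames identify the equation locally with the 7-manifold $\Sigma$ of pairs $(g,\phi)$, $g\in G$. Solutions are the surfaces in $\Sigma$ on which
\[
\omega_3=0,\qquad\omega_{13}=k_1\omega_1,\qquad\omega_{23}=k_2\omega_2,\qquad\omega_1\wedge\omega_2\neq0.
\]
On a solution, the Codazzi equations read
\begin{equation}
a^2d\phi\wedge\omega_1+\omega_{12}\wedge\omega_2=0,\qquad a^{-2}d\phi\wedge\omega_2+\omega_{12}\wedge\omega_1=0.
\label{Codazzi}
\end{equation}
Define characteristic forms $\xi,\eta$ by $\omega_1=y_1(\xi+\eta)$ and $\omega_2=y_2(\xi-\eta)$. Then \eqref{Codazzi} becomes $(d\phi+\omega_{12})\wedge\xi=(d\phi-\omega_{12})\wedge\eta=0$. Hence there are third order functions $p,q$ with
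\[
d\phi=p\xi+q\eta,\qquad\omega_{12}=p\xi-q\eta .
\]
By \eqref{Codazzi}, $d\omega_1=-a^2d\phi\wedge\omega_1$ and $d\omega_2=a^{-2}d\phi\wedge\omega_2$. With \eqref{Frenet} this gives
\begin{equation}
d\xi=\kappa p\,\xi\wedge\eta,\qquad d\eta=-\kappa q\,\xi\wedge\eta .
\label{dxi}
\end{equation}
The Gauss equation is $d\omega_{12}=2T\,\xi\wedge\eta$. So the total derivatives $X,Y$ dual to $\xi,\eta$ satisfy
\begin{equation}
X\phi=p,\quad Y\phi=q,\quad Yp=\kappa p^2-T,\quad Xq=\kappa q^2-T,\quad (X-\kappa q)Y=(Y-\kappa p)X.
\label{str}
\end{equation}

The infinite prolongation $\Sigma^\infty$ has coordinates $g$, $\phi$, $p_n=X^np$ and $q_n=Y^nq$ for $n\geq0$. The coordinates $p_n,q_n$ have differential order $n+3$. Functions on $\Sigma^\infty$ depend on finitely many coordinates. Reversing the second frame vector interchanges $(X,p)$ and $(Y,q)$, so each statement below has a mirror image.

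Write $\partial_n=\partial/\partial p_n$. The \emph{$p$-order} of $f$ is the largest $n$ with $\partial_nf\neq0$, or $-1$ if there is none. The $q$-order is defined in the same way.

\begin{lem}\label{lem:F}
The function $F_n=Yp_n$ depends only on $\phi,q,p_0,\dots,p_n$, and
\begin{gather}
F_1=3\kappa pp_1+\kappa'p^3-T'p-\kappa q(\kappa p^2-T),\label{F1}\\
\partial_nF_n=(n+2)\kappa p\quad(n\geq0),\qquad
\partial_{n-1}F_n=\tbinom{n+2}{2}\kappa p_1+(\mbox{a function of }\phi,p,q)\quad(n\geq1).\label{Fn}
\end{gather}
If $f$ has $p$-order at most $n$, where $n\geq0$, then so has $Yf$, while $Xf$ has $p$-order at most $n+1$. Moreover,
\begin{equation}
\partial_{n+1}Xf=\partial_nf,\qquad\partial_nYf=\big(Y+(n+2)\kappa p\big)\partial_nf.
\label{comm}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{str}, $F_0=\kappa p^2-T$ and $F_{n+1}=(X-\kappa q)F_n+\kappa pp_{n+1}$. This gives \eqref{F1} and $\partial_{n+1}F_{n+1}=\partial_nF_n+\kappa p$. For $n\geq1$ it also gives $\partial_nF_{n+1}=(X-\kappa q)\partial_nF_n+\partial_{n-1}F_n$. Then \eqref{Fn} follows by induction. The remaining claims follow because $Yg,Y\phi,Yq_j$ involve no $p_i$, while $Xg,X\phi,Xq_j$ involve only $p_0$.
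\end{proof}

\subsection{Symmetries and conservation laws}

Under a normal variation $f$ we have $\delta k_i=\mathrm{Hess}f(e_i,e_i)+(k_i^2+c)f$. The relation is preserved iff $y_1^2\,\delta k_1=y_2^2\,\delta k_2$. Now $X=y_1e_1+y_2e_2$ and $Y=y_1e_1-y_2e_2$. From \eqref{Frenet} and $\omega_{12}(X)=p$ we get $\nabla_XY=-\kappa pX$. So the linearized operator is
\begin{equation}
Lf=\mathrm{Hess}f(X,Y)+(U-W)f=XYf+\kappa pXf+T'f=X(Y+\kappa p)f+\big(T'-X(\kappa p)\big)f .
\label{L}
\end{equation}

\begin{defn}
A \emph{symmetry} is a function $f$ on $\Sigma^\infty$ with $Lf=0$. It is \emph{higher} if it has order at least three, i.e.\ if it depends on some $p_n$ or $q_n$. A \emph{conservation law} is a form $P\xi+Q\eta$ that is closed on all solutions:
\begin{equation}
(Y-\kappa p)P=(X-\kappa q)Q.
\label{cl}
\end{equation}
Two conservation laws are equivalent if they differ by $(Xf)\xi+(Yf)\eta$ for some $f$. The \emph{order} of a law is the least differential order in its class. The law is \emph{higher} if its order is at least four.
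\end{defn}

Neither notion is required to be invariant under isometries. Some threshold on the order is needed, since every Weingarten equation has symmetries and conservation laws of low order.

\section{Relative invariants}
\label{sec:rel}

\subsection{Leading coefficients}

\begin{defn}
A function $f$ on $\Sigma^\infty$ has \emph{weight} $w$ if $Yf=w\kappa pf$. A \emph{relative invariant} is a nonzero function of nonzero weight.
\end{defn}

Weights add under multiplication, so a suitable power of a relative invariant has weight 1. We use four further facts.
\begin{enumerate}
\item[(W1)] A function $f$ with a weight does not depend on any $q_j$. Otherwise $Yf$ would have larger $q$-order than $f$.
\item[(W2)] Let $f$ have weight $w$ and $p$-order at most $n$. If $n\geq1$, or if $n=w=0$, then $\partial_nf$ has weight $w-n-2$. This follows from \eqref{comm}.
\item[(W3)] If $I$ has weight 0, then $XI$ has weight 1. This follows from \eqref{str}.
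\item[(W4)] Let $I$ have weight 0 and $p$-order $n\geq0$, and use it as a coordinate in place of $p_n$. If $f(g,\phi,p_0,\dots,p_{n-1},I)$ has weight $w$, then so has the function obtained by replacing $I$ with a constant. Indeed $YI=0$, and $Yg,Y\phi,Yp_0,\dots,Yp_{n-1}$ do not involve $p_n$. For $n=0$ we assert and use this only when $w=0$.
\end{enumerate}

\begin{prop}\label{prop:lead}
If the equation has a higher symmetry or a higher conservation law, then it has a relative invariant.
\end{prop}

\begin{proof}
Suppose that there is no relative invariant. By reflection, there is none of the mirror kind either.

Let $Lf=0$, where $f$ has $p$-order $n\geq0$. Applying $\partial_{n+1}$ and using \eqref{comm}, we find that $\partial_nf$ has weight $-(n+3)$, a contradiction. Likewise $f$ cannot depend on any $q_n$.

Now let $P\xi+Q\eta$ be a conservation law, and suppose the larger of the $p$-orders of $P,Q$ is $n\geq0$. Applying $\partial_{n+1}$ to \eqref{cl} gives $\partial_nQ=0$. Suppose $n\geq1$. The right side of \eqref{cl} is affine in $p_n$, so applying $\partial_n^2$ shows that $\partial_n^2P$ has weight $-(2n+3)$. Hence $\partial_n^2P=0$. Choose $f$ of $p$-order at most $n-1$ with $\partial_{n-1}f=\partial_nP$. Then $P-Xf$ and $Q-Yf$ have $p$-order at most $n-1$.

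Repeating this, we reach a law in which $P$ has $p$-order at most 0 and $Q$ involves no $p_i$. Now carry out the mirror reduction. Its potentials $f$ are built from $Q$, so they can be chosen to involve no $p_i$, and both properties persist. In the end $P,Q$ depend only on $g,\phi,p,q$. So the law is not higher.
\end{proof}

\subsection{Removing the frame}

For the rest of Section \ref{sec:rel} we assume that \emph{the diagram is not standard}, so that \eqref{nonstandard} applies.

\begin{lem}\label{lem:bracket}
A function $I(g,\phi)$ of weight $0$ is constant.
\end{lem}

\begin{proof}
Let $\E_3,\E_{12}$ be the vector fields on $G$ dual to $\omega_3,\omega_{12}$. For $\psi\in\C^2$ and $i=1,2$, let $\E_i(\psi)$ be the field on which $(\omega_{i3},\omega_i)=\psi$ and the other four forms vanish. The structure equations give
\[
[\E_{12},\E_1(\psi)]=\E_2(\psi),\qquad[\E_{12},\E_2(\psi)]=-\E_1(\psi),
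\]
\[
[\E_i(\psi),\E_i(\chi)]=\det(\psi,\chi)\,\E_3,\qquad[\E_1(\psi),\E_2(\chi)]=\ip\psi\chi\,\E_{12}.
\]
Put $V=\partial_\phi-\E_{12}$ and
\begin{align*}
X_0&=\E_1(\psi_1)+\E_2(\psi_2),& Y_0&=\E_1(\psi_1)-\E_2(\psi_2),\\
X_1&=\E_1(\psi_2)-\E_2(\psi_1),& Y_1&=\E_1(\psi_2)+\E_2(\psi_1).
\end{align*}
On functions of $(g,\phi)$ we have $Y=Y_0+qV$. So $Y_0$ and $V$ both annihilate $I$. By \eqref{Frenet},
\[
[V,Y_0]=-\kappa X_0-2Y_1,\qquad[V,X_0]=-\kappa Y_0,\qquad[V,Y_1]=\kappa X_1+2Y_0 .
\]
Hence $I$ is annihilated by $\kappa X_0+2Y_1$ and, after a second bracket with $V$, by $\kappa'X_0+2\kappa X_1$. Next, $[Y_0,X_0]=2T\,\E_{12}$ and $[Y_0,X_1]=-T'\E_{12}$, so
\[
[Y_0,\kappa'X_0+2\kappa X_1]=-2\kappa^2h'\,\E_{12}.
\]
Since $h'\not\equiv0$, the field $\E_{12}$ annihilates $I$. Then so do $\partial_\phi$ and $Y_1=[\E_{12},Y_0]$, hence $X_0$ and $X_1$, and finally $\E_3$. These fields span $T\Sigma$.
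\end{proof}

Let $\g$ be the Lie algebra of infinitesimal isometries. It is $\mathfrak{so}(4,\C)$ or the complex Euclidean algebra, so $[\g,\g]=\g$. It acts on $\Sigma^\infty$, commutes with $X$ and $Y$, and annihilates $\phi,p_n,q_n$. We call a function \emph{frame-free} if it does not depend on $g$.

\begin{lem}\label{lem:free}
If there is a relative invariant, then there is a frame-free one.
\end{lem}

\begin{proof}
Let $\rho$ be a relative invariant. For $Z\in\g$, the function $Z\rho/\rho$ has weight 0. Suppose all functions of weight 0 are constant. Then $Z\mapsto Z\rho/\rho$ is a character of $\g$, hence zero, and $\rho$ is frame-free.

Otherwise let $I$ be a nonconstant function of weight 0 and of least $p$-order $n$. By (W1) and Lemma \ref{lem:bracket}, $n\geq0$. By (W4), every function of weight 0 and $p$-order at most $n$ is a function of $I$. In particular $ZI=f_Z(I)$ for $Z\in\g$. Thus $Z(XI)=f_Z'(I)\,XI$ and $Z(\partial_nI)=f_Z'(I)\,\partial_nI$, so $XI/\partial_nI$ is frame-free. It is nonzero, and it has weight $n+3$ by (W2) and (W3).
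\end{proof}

\subsection{Invariants of least order}

\begin{prop}\label{prop:least}
If a non-standard diagram has a relative invariant, then there are functions $A(\phi),B(\phi)$ such that
\begin{equation}
\kappa'=A\kappa,\qquad A'=\kappa^2,\qquad B'=-\kappa T,\qquad T'=-2AT-3\kappa B .
\label{AB}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:free} there is a frame-free relative invariant $\rho$ of weight 1. Choose it with least $p$-order $n$. All functions in this proof are frame-free. So a function of nonzero weight and of $p$-order less than $n$ must vanish.

\emph{Step 1: $n\geq1$.} If $\rho=\rho(\phi,p)$, then $q\rho_\phi+(\kappa p^2-T)\rho_p=\kappa p\rho$. Hence $\rho_\phi=0$ and $(p^2-h)\rho_p=p\rho$. As $h$ is not constant, $\rho=0$.

\emph{Step 2: normalization.} By (W2), $\lambda=\rho/\partial_n\rho$ has weight $n+2$, and $I=\partial_n\lambda$ has weight 0. If $I$ had $p$-order $n$, then (W4) applied to $\rho$ would give a relative invariant of smaller $p$-order. If $I$ had $p$-order $j$ with $0\leq j<n$, then $\partial_jI$ would be one. So $I=I(\phi)$, and $0=YI=qI'$ shows that $I$ is constant. It is nonzero, since $\lambda$ cannot have $p$-order less than $n$. We obtain a function of weight $n+2$ of the form
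\[
\lambda/I=p_n+S(\phi,p_0,\dots,p_{n-1}).
\]

\emph{Step 3: $n=1$.} Suppose $n\geq2$, and put $H=\partial_{n-1}S$. Applying $\partial_{n-1}$ to $F_n+YS=(n+2)\kappa p\,(p_n+S)$ and using Lemma \ref{lem:F}, we get
\[
(Y-\kappa p)H=-\tbinom{n+2}{2}\kappa p_1+(\mbox{a function of }\phi,p,q).
\]
If $H$ had $p$-order $j\geq2$, then $\partial_jH$ would be a relative invariant of weight $-(j+1)$ and of $p$-order less than $n$. So $H$ has $p$-order at most 1, and $K=\partial_1H$ satisfies
\[
(Y+2\kappa p)K=-\tbinom{n+2}{2}\kappa .
\]
Then $\partial_1K$ has weight $-5$, so it vanishes. The coefficient of $q$ gives $K_\phi=0$. We are left with $(p^2-h)K_p+2pK=-\binom{n+2}{2}$. As $h$ is not constant, $K_p=0$, and the remaining equation is absurd.

\emph{Step 4: the coefficients.} Now $p_1+S(\phi,p)$ has weight 3. We use \eqref{F1} and separate the terms with and without $q$:
\begin{equation}
S_\phi=\kappa(\kappa p^2-T),\qquad \kappa'p^3-T'p+(\kappa p^2-T)S_p=3\kappa pS.
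\label{S}
\end{equation}
By the first equation, $S_{pppp}$ is independent of $\phi$. Differentiating the second four times in $p$ then shows that $S_{pppp}$ has weight $-5$. So it vanishes, and $S$ is a polynomial in $p$ of degree at most three. Let $A(\phi)p^2+B(\phi)$ be its even part. The even part of the first equation in \eqref{S} and the odd part of the second are exactly \eqref{AB}.
\end{proof}

\section{Standard diagrams}
\label{sec:standard}

In this section and the next we use one change of independent variables. Let $\rho\neq0$ have weight 1, and let a bar denote the mirror image, so that $X\bar\rho=\kappa q\bar\rho$. By \eqref{dxi}, the forms $du=\rho\,\xi$ and $dv=\bar\rho\,\eta$ are closed on solutions. In these coordinates,
\begin{equation}
\partial_u=\rho^{-1}X,\qquad\partial_v=\bar\rho^{-1}Y,\qquad\rho\bar\rho\,f_{uv}=(X-\kappa q)Yf .
\label{uv}
\end{equation}

\begin{thm}\label{thm:standard}
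A standard diagram is elastic, and its equation has a higher symmetry. Moreover, there are a function $\rho$ of weight $1$, a function $\Omega$, and constants $m_\pm$ such that
\begin{equation}
\Omega_{uv}=m_+e^\Omega-m_-e^{-\Omega}.
\label{shG}
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $\kappa=0$. Take $\rho=1$. Then $\phi_{uv}=-T$ and $T''=-4T$, so $\Omega=2i\phi$ satisfies \eqref{shG}. Also $Lp=-T'p+T'p=0$.

Otherwise $T=\sigma\kappa$ for a constant $\sigma\neq0$. By \eqref{TN}, $N-\sigma\kappa^2$ is constant, and hence $\kappa''=2\kappa^3+\mu\kappa$ for a constant $\mu$. Put
\[
\rho=\sqrt{p^2-\sigma}.
\]
Since $Yp=\kappa\rho^2$, the function $\rho$ has weight 1. For $f=p/\rho$ we find $(Y+\kappa p)f=\kappa\rho$. By \eqref{L},
\[
Lf=\kappa'p\rho+\frac{\kappa pp_1}{\rho}+(\sigma\kappa'-\kappa'p^2-\kappa p_1)\frac p\rho=0 .
\]

Define $\alpha$ by $\cosh\alpha=p/\rho$ and $\sinh\alpha=\sqrt\sigma/\rho$. Then
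\[
\phi_u=\cosh\alpha,\qquad\phi_v=\cosh\bar\alpha,\qquad\alpha_v=-\kappa\sinh\bar\alpha,\qquad\bar\alpha_u=-\kappa\sinh\alpha .
\]
Choose $\Phi(\phi)$ with $(\Phi')^2=2\kappa^2-2\kappa'+\mu$. Differentiating gives $\Phi''=-\kappa\Phi'$ and $(\kappa^2-\kappa')'=\Phi'\Phi''$, and then $\Phi'''=(\kappa^2-\kappa')\Phi'$. Hence
\[
m_\pm=\tfrac12(\kappa^2-\kappa'\pm\Phi'')\,e^{\mp\Phi}
\]
are constants. For $\Omega=\alpha+\bar\alpha+\Phi$ we obtain
\[
\Omega_{uv}=(\kappa^2-\kappa')\sinh(\alpha+\bar\alpha)+\Phi''\cosh(\alpha+\bar\alpha),
\]
which is \eqref{shG}.
\end{proof}

\begin{rem}
The proof passes through $\phi_{uv}=-\kappa(\phi)\sqrt{\phi_u^2-1}\sqrt{\phi_v^2-1}$. This equation and its substitution into sine-Gordon are known \cite{BZ,MS}. We add only the observation that standard Weingarten equations, in any space form, reduce to it.
\end{rem}

\section{Exceptional diagrams}
\label{sec:exc}

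\subsection{Normal form}

For $m=\ell^2\neq0$, let $\Ex_m$ be the diagram
\begin{equation}
k_1=\ell\,\frac{t^3+3t}{2},\qquad k_2=\ell\,\frac{2t^3}{1+3t^2}.
\label{Em}
\end{equation}
A diagram is \emph{exceptional} if it is an arc of a parallel transform of some $\Ex_m$, possibly with $k_1,k_2$ interchanged. For $\ell=1$, \eqref{kT} gives
\begin{equation}
\Delta=\frac{3t(1+t^2)^2}{2(1+3t^2)},\quad k_1k_2+1=\frac{(1+t^2)^3}{1+3t^2},\quad t=\tan\frac\phi2,\quad a^2=\frac{1+3t^2}{2t},\quad\kappa=-\frac1{\sin\phi}.
\label{E1}
\end{equation}
The first two formulas show that \eqref{Em} parametrizes the curve in the second row of Table \ref{table:list}.

\begin{prop}\label{prop:normal}
Every exceptional diagram admits a solution $A,B$ of \eqref{AB}. Conversely, a non-standard diagram that admits one is exceptional.
\end{prop}

\begin{proof}
The first and last equations in \eqref{AB} say that $A=\kappa'/\kappa$ and $B=-Ah-h'/3$. So \eqref{AB} is equivalent to
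\begin{equation}
(\log\kappa)''=\kappa^2,\qquad(\kappa^3h')'=0.
\label{AB2}
\end{equation}
These conditions are unchanged by parallel transformations, by reversing $\phi$, and by interchanging $k_1,k_2$.

Consider the diagram $\gamma\cdot\Ex_1$, where $\gamma\in SL(2,\C)$. It satisfies the first equation in \eqref{AB2}. Its function $T$ is computed on $\Ex_1$ from the form $\ip{\gamma\,\cdot}{\gamma\,\cdot}$. So $T$ is a combination of the independent functions $k_1k_2/\Delta$, $1/\Delta$ and $(k_1+k_2)/\Delta$ on $\Ex_1$. The coefficient of the last is the scalar product of the two columns of $\gamma$. By \eqref{E1},
\begin{equation}
\frac{k_1k_2+1}{\kappa\Delta}=-\frac43,\qquad\Big(\frac1{\kappa\Delta}\Big)'=-\frac1{\kappa^3}.
\label{heights}
\end{equation}
Thus $k_1k_2/(\kappa\Delta)$ and $1/(\kappa\Delta)$ span the solutions $h$ of the second equation in \eqref{AB2}. It follows that $\gamma\cdot\Ex_1$ satisfies \eqref{AB2} iff the columns of $\gamma$ are orthogonal. Diagonal matrices have this property and produce the diagrams $\Ex_m$. This proves the first assertion.

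Now let a non-standard diagram satisfy \eqref{AB}. Then $e=A^2-\kappa^2$ is constant, and $T''=(\kappa^2+4A^2)T+3A\kappa B$. The first equation in \eqref{TN} gives
\[
2N=5\kappa T+3AB+4(e+1)h .
\]
Differentiating with \eqref{AB}, we get $2N'=4\kappa T'+4(e+1)h'$. The second equation in \eqref{TN} now says $(e+1)h'=0$, so $e=-1$. This means that $(1/\kappa)'^{\,2}=1-(1/\kappa)^2$. Since $A'=\kappa^2\neq0$, the function $\kappa$ is not constant. Hence $\kappa=-1/\sin\phi$ after a translation of $\phi$.

The diagram is therefore an arc of some $\gamma\cdot\Ex_1$, and the columns of $\gamma$ are orthogonal. They cannot both be null, because the form is nonzero. The map $k\mapsto-1/k$ sends $\Ex_1$ to itself with $k_1,k_2$ interchanged, through $t\mapsto-1/t$. Composing with it if necessary, we may assume that the first column is not null. Multiplying on the right by a diagonal element of $SL(2,\C)$, we can make its square equal to 1. The second column then has square $c$, since the Gram determinant is $c$. So $\gamma$ is a diagonal matrix followed by a parallel transformation.
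\end{proof}

By \eqref{heights}, on $\Ex_m$ we have $\kappa^3h'=(m-c)/\ell$. Thus $\Ex_m$ is standard iff $m=c$. This never happens in Euclidean space.

\subsection{The Tzitz\'eica equation}

Assume \eqref{AB}. Put $C=\kappa-A$, so that $C'=-\kappa C$. For an exceptional diagram $\kappa^2-A^2=1$, so $C\neq0$. By \eqref{AB},
\[
\big(\kappa T+(2\kappa-A)B\big)'=-2\kappa\big(\kappa T+(2\kappa-A)B\big).
\]
Hence $\kappa T+(2\kappa-A)B=b^2C^2$ for a constant $b$. Put $D=B+b^2A$. Then
\begin{equation}
\kappa T=b^2\kappa^2-(2\kappa-A)D,\qquad D'=(2\kappa-A)D,\qquad\kappa(T+B)=C(\kappa b^2-D).
\label{D}
\end{equation}
In particular $M=\kappa DC^2$ is constant. If $M=0$, then $D=0$ and $T=b^2\kappa$, so the diagram is standard. Define
\begin{equation}
\rho=(p_1+Ap^2+B)^{1/3},\qquad w=\kappa(p+b)(q+b)-D,\qquad e^\Omega=\frac{Cw}{\rho\bar\rho}.
\label{Omega}
\end{equation}

\begin{thm}\label{thm:exc}
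For an exceptional diagram, $\rho$ has weight $1$ and $f=\rho^{-2}X\log(\kappa\rho)$ is a higher symmetry. Moreover,
\begin{equation}
\Omega_{uv}=e^\Omega-Me^{-2\Omega}.
\label{Tz}
\end{equation}
\end{thm}

\begin{proof}
By \eqref{AB}, $S=Ap^2+B$ solves \eqref{S}. So $\rho$ has weight 1. We shall repeatedly use $Xp=\rho^3-Ap^2-B$, which gives $X(\kappa p)=\kappa(\rho^3-B)$. By \eqref{str},
\begin{equation}
(Y-\kappa p)X\log\rho=(X-\kappa q)(\kappa p)=\kappa\rho^3-\kappa B-\kappa^2pq.
\label{logrho}
\end{equation}

\emph{The symmetry.} We have $f=\rho^{-2}(X\log\rho+Ap)$, which has $p$-order 2. Put $J=\kappa B+AT$. By \eqref{AB}, $J'=-2AJ$ and $T'+\kappa B=-2J$. Since $(Y-\kappa p)(Ap)=\kappa^2pq-AT$, equation \eqref{logrho} gives $(Y+\kappa p)f=\kappa\rho-J\rho^{-2}$. Hence
\[
X(Y+\kappa p)f=(\kappa\rho^3+2J)f,\qquad T'-X(\kappa p)=-(\kappa\rho^3+2J).
\]
By \eqref{L}, $Lf=0$.

\emph{The equation for $\Omega$.} Differentiating $w$, we find
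\[
Yw=\kappa(p+b)\big(\bar\rho^3+Ab(q+b)-D\big)+\kappa(\kappa p^2-T)(q+b)-qD'.
\]
By \eqref{D}, the last two terms add up to $\kappa^2(p^2-b^2)(q+b)+b(2\kappa-A)D$. This gives the first of the following identities, and the second is its mirror image:
\begin{equation}
Yw=(\kappa p-bC)w+\kappa(p+b)\bar\rho^3,\qquad Xw=(\kappa q-bC)w+\kappa(q+b)\rho^3.
\label{w}
\end{equation}
Since $Y\log C=-\kappa q$ and $Y\log\rho=\kappa p$, it follows that
\[
Y\Omega=-(\kappa q+bC)+\frac{\kappa(p+b)\bar\rho^3}{w}-Y\log\bar\rho .
\]
We apply $X-\kappa q$ to each of the three terms. For the first, \eqref{str} gives
\[
-(X-\kappa q)(\kappa q+bC)=-A\kappa pq+\kappa T+b\kappa C(p+q).
\]
For the second, we use $X(\kappa(p+b))=\kappa\big(\rho^3+Ab(p+b)-D\big)$, $X\bar\rho^3=3\kappa q\bar\rho^3$ and \eqref{w}:
\[
(X-\kappa q)\frac{\kappa(p+b)\bar\rho^3}{w}
=\bar\rho^3\Big(\frac{\kappa(\rho^3+w)}{w}-\frac{\kappa^2(p+b)(q+b)\rho^3}{w^2}\Big)
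=\kappa\bar\rho^3-\frac{\kappa D\rho^3\bar\rho^3}{w^2}.
\]
For the third, the mirror image of \eqref{logrho} gives $-\kappa\bar\rho^3+\kappa B+\kappa^2pq$. We add the three results and use \eqref{uv} and the last identity in \eqref{D}:
\[
\rho\bar\rho\,\Omega_{uv}=\kappa C(pq+bp+bq)+\kappa(T+B)-\frac{\kappa D\rho^3\bar\rho^3}{w^2}
=Cw-\frac{\kappa D\rho^3\bar\rho^3}{w^2}.
\]
Dividing by $\rho\bar\rho$ gives \eqref{Tz}.
\end{proof}

\begin{rem}
Other equations are known to transform to the Tzitz\'eica equation, by differential substitutions \cite{BZP} or by reciprocal transformations with a cube root density \cite{HW}. We know of no earlier such transformation for a Weingarten relation.
\end{rem}

\section{The classification}
\label{sec:main}

We need the following standard fact about the sinh-Gordon and Tzitz\'eica hierarchies \cite{DS,Wilson}. For each of \eqref{shG} and \eqref{Tz}, and for infinitely many $j$, there is a conservation law $P_j\,du+Q_j\,dv$ with
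\begin{equation}
P_j=(\partial_u^j\Omega)^2+(\mbox{a polynomial in }\partial_u\Omega,\dots,\partial_u^{j-1}\Omega),
\label{Pj}
\end{equation}
where $Q_j$ is a function of $\Omega$ and finitely many of its $u$-derivatives. The densities $P_j$ do not depend on $m_\pm$ or $M$, and these constants may vanish.

\begin{thm}[Classification of integrable Weingarten equations]\label{thm:main}
For a curvature diagram in a three-dimensional space form, the following are equivalent:
\begin{enumerate}
\item the equation has a higher symmetry;
\item the equation has a higher conservation law;
\item the equation has conservation laws of arbitrarily high order;
\item the diagram is standard or exceptional.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (1) and (2) implies (4), by Propositions \ref{prop:lead}, \ref{prop:least} and \ref{prop:normal}. Theorems \ref{thm:standard} and \ref{thm:exc} show that (4) implies (1). Clearly (3) implies (2).

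It remains to deduce (3) from (4). By \eqref{uv}, the form $\rho P_j\,\xi+\bar\rho\,Q_j\,\eta$ is a conservation law. For $j\geq1$, the function $\partial_u^j\Omega$ has $p$-order $n=j-1$, $j$ or $j+1$, in the linear, nonlinear standard and exceptional cases respectively. It is affine in $p_n$. So \eqref{Pj} gives $\partial_n^2(\rho P_j)\neq0$. Let $j\geq2$, and suppose that $\rho P_j-Xf$ has $p$-order less than $n$. By \eqref{comm}, $f$ has $p$-order at most $n-1$. Then $Xf$ is affine in $p_n$, a contradiction. So this law has order at least $n+3$.
\end{proof}

The transformations of Sections \ref{sec:standard} and \ref{sec:exc} lose only finitely many constants. They therefore give a method of solution.

\begin{prop}\label{prop:cover}
For a standard or exceptional diagram, $\Sigma^\infty$ is, near a generic point, an integrable extension of finite rank of \eqref{shG} or \eqref{Tz} respectively. In particular, the Weingarten surfaces are locally recovered from the solutions $\Omega(u,v)$ by integrating a compatible system of ODE.
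\end{prop}

\begin{proof}
Let $z=g$, $(g,\phi,\alpha)$ or $(g,\phi,p,q,\rho)$, in the linear, nonlinear standard and exceptional cases respectively. Then $(z,\Omega)$ can replace $(g,\phi)$, $(g,\phi,p,q)$ or $(g,\phi,p,q,p_1,q_1)$ as coordinates. Each successive $\partial_u^j\Omega$ introduces exactly one new $p_n$, and each $\partial_v^j\Omega$ introduces one new $q_n$. So $z$, $\Omega$ and the pure derivatives of $\Omega$ are coordinates on $\Sigma^\infty$. In these coordinates $z_u$ and $z_v$ are functions of $z$ and a finite jet of $\Omega$. The resulting system is compatible because $\partial_u$ and $\partial_v$ commute. Its solutions satisfy $\xi\wedge\eta=du\wedge dv/(\rho\bar\rho)\neq0$, so they are immersed surfaces.
\end{proof}

\begin{example}
In $\R^3$, take $m=\pm1$. We obtain the real relations
\[
\pm16(k_1-k_2)^3=27k_2(k_1k_2\pm1)^2 .
\]
The upper sign has $\ell,t$ real in \eqref{Em} and is hyperbolic. The lower sign has $\ell,t$ imaginary and is elliptic. Neither is standard, so $M\neq0$. Through \eqref{Omega}, both inherit the classical rank three linear problem with spectral parameter $\zeta$:
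\[
\chi_{uu}=\Omega_u\chi_u+\zeta e^{-\Omega}\chi_v,\qquad\chi_{uv}=e^\Omega\chi,\qquad\chi_{vv}=\Omega_v\chi_v+\zeta^{-1}Me^{-\Omega}\chi_u .
\]
The same two relations are integrable in every other space form.
\end{example}

Finally, we return to $\Lg$.

\begin{cor}\label{cor:elastic}
A diagram is $SL(2,\C)$-equivalent to the diagram of an integrable Weingarten equation, for some $c\in\C$, iff it is elastic. For a real hyperbolic fibre of generic type, this holds iff $\kappa^2\tau$ is constant.
\end{cor}

\begin{proof}
Standard diagrams are elastic by Theorem \ref{thm:standard}. Exceptional ones are elastic with $\mu=-1$, by \eqref{E1}.

Conversely, let $\kappa''=2\kappa^3+\mu\kappa$. If $\kappa\equiv0$, the diagram is standard. Otherwise define $T,U,W$ by
\[
T=\kappa,\qquad U-W=\kappa',\qquad U+W=-\kappa^2-\tfrac12(\mu+4).
\]
These functions satisfy \eqref{TUW}. So they are the components, in the frame $\psi_1,\psi_2$, of a constant nonzero symmetric bilinear form. An element of $SL(2,\C)$ carries this form to $\ip\cdot\cdot$ for some $c$. The transformed diagram is standard with $\beta=1$.

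By \eqref{torsion}, $\kappa^2\tau=(2\kappa^3-\kappa'')/\kappa-4$, which proves the last claim.
\end{proof}

In definite signature, surfaces of revolution over elastic curves in the hyperbolic plane are familiar from the Willmore problem \cite{LS}. The integrable fibres are their Lorentzian counterparts.

\section{Conclusions}

For Weingarten equations, one higher symmetry or one higher conservation law forces a transformation to an equation of sinh-Gordon or Tzitz\'eica type. Thus the list of Zhiber \& Shabat reappears in a class of fully nonlinear equations, and the conformal torsion of the fibre detects which fibres can occur. The result is local and analytic. It concerns Weingarten equations only, and we have not classified the integrable equations of generic type in general. Several questions remain.
\begin{enumerate}
\item Which surfaces in $\Lg$ occur as fibres of integrable equations of generic type, when no isometry group is assumed?
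\item Solutions of the Tzitz\'eica equation describe affine spheres. Is there a direct geometric construction leading from an affine sphere to an exceptional Weingarten surface?
\item We exhibited one higher symmetry in each characteristic direction. Find recursion operators, and B\"acklund transformations acting on the surfaces themselves.
\end{enumerate}

\appendix
\section{Parametric description of the fibre}
\label{app:fibre}

We derive \eqref{torsion}. Let $\mathbf x=(r,s,t)$ be the entries of $\mathsf S$, and let $u,v$ now denote null coordinates on the fibre. We use the following formulas from \cite[Appendix A]{The}:
\begin{gather*}
\nu=r_ut_v+r_vt_u-2s_us_v,\\
I_1=\det(\mathbf x_{uu},\mathbf x_u,\mathbf x_v),\qquad I_2=\det(\mathbf x_{vv},\mathbf x_u,\mathbf x_v),\qquad I_3=\det(\mathbf x_{uv},\mathbf x_u,\mathbf x_v),\\
\tau=\frac{\mathrm{sgn}(I_1\nu)\,\nu^2}{\sqrt{|I_1I_2|}}\left(\frac{2I_3}{\nu^2}-\frac{\nu^3}{I_1I_2}\Big(\frac{I_3}{\nu^2}\Big)_{uv}\right).
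\end{gather*}
For \eqref{fibre} we have $r+t=k_1+k_2$, $r-t=\Delta\cos2\theta$ and $2s=\Delta\sin2\theta$. Null coordinates are given by $\phi=u+v$ and $\theta=u-v$. Put $a_\pm=a^2\pm a^{-2}$. Then \eqref{kT} gives
\[
\nu=4\Delta^2,\qquad I_1=I_2=8\Delta^3\kappa,\qquad I_3=8\Delta^3(\kappa+a_+).
\]
We also have $\Delta'=a_-\Delta$, $a_\pm'=(2\kappa+a_+)a_\mp$ and $a_+^2-a_-^2=4$. Hence
\[
\frac{I_3}{\nu^2}=\frac{\kappa+a_+}{2\Delta},\qquad
\Big(\frac{I_3}{\nu^2}\Big)'=\frac{\kappa'+a_-\kappa}{2\Delta},\qquad
\Big(\frac{I_3}{\nu^2}\Big)''=\frac{\kappa''+2a_+\kappa^2+4\kappa}{2\Delta}.
\]
On functions of $\phi$, the operator $\partial_u\partial_v$ is $d^2/d\phi^2$. Substitution gives $\tau=2-(\kappa''+4\kappa)/\kappa^3$.

\begin{thebibliography}{99}

\bibitem{AK} I.\,M. Anderson and N. Kamran. The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane. \emph{Duke Math. J.} 87 (1997), 265--319.

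\bibitem{BM1} H. Baran and M. Marvan. On integrability of Weingarten surfaces: a forgotten class. \emph{J. Phys. A} 42 (2009), 404007.

\bibitem{BM2} H. Baran and M. Marvan. Classification of integrable Weingarten surfaces possessing an $\mathfrak{sl}(2)$-valued zero curvature representation. \emph{Nonlinearity} 23 (2010), 2577--2597.

\bibitem{BZ} A.\,B. Borisov and S.\,A. Zykov. The dressing chain of discrete symmetries and proliferation of nonlinear equations. \emph{Theoret. and Math. Phys.} 115 (1998), 530--541.

\bibitem{BZP} A.\,B. Borisov, S.\,A. Zykov and M.\,V. Pavlov. Tzitz\'eica equation and proliferation of nonlinear integrable equations. \emph{Theoret. and Math. Phys.} 131 (2002), 550--557.

\bibitem{DS} V.\,G. Drinfeld and V.\,V. Sokolov. Lie algebras and equations of Korteweg--de Vries type. \emph{J. Soviet Math.} 30 (1985), 1975--2036.

\bibitem{Finkel} F. Finkel. On the integrability of Weingarten surfaces. In \emph{B\"acklund and Darboux Transformations}, CRM Proc. Lecture Notes 29, Amer. Math. Soc., 2001, 199--205.

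\bibitem{GK} R.\,B. Gardner and N. Kamran. Characteristics and the geometry of hyperbolic equations in the plane. \emph{J. Differential Equations} 104 (1993), 60--116.

\bibitem{HW} A.\,N.\,W. Hone and J.\,P. Wang. Prolongation algebras and Hamiltonian operators for peakon equations. \emph{Inverse Problems} 19 (2003), 129--145.

\bibitem{LS} J. Langer and D. Singer. Curves in the hyperbolic plane and mean curvature of tori in 3-space. \emph{Bull. London Math. Soc.} 16 (1984), 531--534.

\bibitem{MS} A.\,G. Meshkov and V.\,V. Sokolov. Hyperbolic equations with third-order symmetries. \emph{Theoret. and Math. Phys.} 166 (2011), 43--57.

\bibitem{The} D. The. Conformal geometry of surfaces in the Lagrangian--Grassmannian and second order PDE. arXiv:1009.1364 (2010).

\bibitem{Wilson} G. Wilson. The modified Lax and two-dimensional Toda lattice equations associated with simple Lie algebras. \emph{Ergodic Theory Dynam. Systems} 1 (1981), 361--380.

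\bibitem{Wu} H. Wu. Weingarten surfaces and nonlinear partial differential equations. \emph{Ann. Global Anal. Geom.} 11 (1993), 49--64.

\bibitem{ZS} A.\,V. Zhiber and A.\,B. Shabat. Klein--Gordon equations with a nontrivial group. \emph{Soviet Phys. Dokl.} 24 (1979), 607--609.

\bibitem{ZhS} A.\,V. Zhiber and V.\,V. Sokolov. Exactly integrable hyperbolic equations of Liouville type. \emph{Russian Math. Surveys} 56 (2001), 61--101.

\end{thebibliography}

\end{document}
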